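\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\def\R{\mathbb R}
\def\al{\alpha}\def\be{\beta}\def\ga{\gamma}\def\de{\delta}\def\ep{\epsilon}
\def\om{\omega}\def\na{\nabla}\def\De{\Delta}\def\pa{\partial}
\def\cL{\mathcal L}\def\cF{\mathcal F}\def\cM{\mathcal M}\def\cB{\mathcal B}
\def\ff{\mathbf f}\def\rr{\mathbf r}
\def\loc{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
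\title[The Lamm--Rivi\`ere system in all dimensions]
{The Lamm--Rivi\`ere system in all dimensions:\\ optimal $L^p$ regularity up to the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the system
$$\De^2u=\De(V\cdot\na u)+\dv(w\na u)+(\na\om+F)\cdot\na u+f$$
in any dimension $n\ge4$, with $\om$ antisymmetric and coefficients small in scale invariant Morrey norms. For each $1<p<\infty$ we determine exactly which $W^{j,q}$ estimates hold for $W^{2,2}$ weak solutions with $f\in L^p$, and we prove them in the interior and up to the boundary. No growth condition is imposed on the coefficients and no Morrey condition on the solution. The estimates come from a pointwise potential bound, valid for systems of any order $2k\ge4$, whose proof uses neither a gauge nor a conservation law. As applications we obtain unique solvability of the Dirichlet problem and $W^{4,p}$ estimates for approximate biharmonic maps in the whole range $1<p<\infty$.
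\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

\subsection{Background and motivation}

Rivi\`ere \cite{Riv07} discovered that critical points of conformally invariant functionals in the plane solve a linear system
\begin{equation}\label{eq:Riv}
-\De u=\Omega\cdot\na u
\end{equation}
with an antisymmetric potential $\Omega\in L^2$, and that this structure alone makes weak solutions continuous. Rivi\`ere and Struwe \cite{RS} treated higher dimensions, where smallness in a Morrey space takes the place of smallness in $L^2$; see Bayer \cite{Bayer} for recent work in Lorentz spaces. Heat flows and bubbling lead to \eqref{eq:Riv} with an additional term $f\in L^p$. This problem was studied by Sharp and Topping \cite{ST} in the plane and by Sharp \cite{Sharp} in higher dimensions. For approximate harmonic maps, Moser \cite{Moser} developed a $W^{2,p}$ theory in all dimensions.

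The fourth order model, which contains the equations of extrinsic and intrinsic biharmonic maps, is due to Lamm and Rivi\`ere \cite{LR}. Its inhomogeneous form is
\begin{equation}\label{eq:LR}
\De^2u=\De(V\cdot\na u)+\dv(w\na u)+(\na\om+F)\cdot\na u+f\qquad\text{in }D\subset\R^n .
\end{equation}
Here $u\in W^{2,2}(D,\R^m)$, the coefficients $w,\om$ and the components of $V,F$ are $m\times m$ matrices, $\om$ is antisymmetric, and $\na\om\cdot\na u$ means $\dv(\om\na u)-\om\De u$. For $n=4$ and $f=0$, Lamm and Rivi\`ere found a conservation law and deduced continuity. Our starting point is the $L^p$ theory built on this law.

\begin{theorem*}[Guo, Xiang and Zheng \cite{GXZ}]
Let $n=4$ and $1<p<4/3$. If $V,w,\om,F$ are small enough in $W^{1,2}$, $L^2$, $L^2$, $L^{4/3,1}$ on $B_{10}$, then weak solutions of \eqref{eq:LR} in $B_{10}$ with $f\in L^p$ satisfy
\[
\|u\|_{W^{3,\frac{4p}{4-p}}(B_{1/2})}\le C\big(\|f\|_{L^p(B_1)}+\|u\|_{L^1(B_1)}\big).
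\]
\end{theorem*}

This theorem has been extended in two directions. The first keeps the dimension critical. The systems of order $2k$ in $\R^{2k}$ introduced by de Longueville and Gastel \cite{dLG} were studied in \cite{GX,GXZ2}, Morrey data $f$ in \cite{XZ,GQ}, and continuity up to the boundary in \cite{GX0,LT}.

The second direction is $n\ge5$. Struwe \cite{Struwe} proved H\"older continuity when $f=0$, the coefficients are dominated by derivatives of $u$ as in \eqref{eq:GC} below, and these derivatives are small in Morrey spaces. He asked about general linear systems. Under the same growth and smallness conditions, Guo, Wang and Xiang \cite{GWX} obtained interior $L^p$ estimates for $p>n/4$. For $p\le n/4$ they obtained higher integrability of $\na u$ and $\na^2u$ under an extra Morrey assumption on $f$. The $L^p$ theory of the linear system in dimensions $n\ge5$ is posed as an open problem in \cite[Problem 1.1]{GWX}.

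In this paper we solve that problem for all $1<p<\infty$. The method also gives estimates up to the boundary and applies to all orders $2k\ge4$.

\subsection{Main results}

Throughout, $k\ge2$, $n\ge2k$, and $D\subset\R^n$ is a bounded domain of class $C^\infty$. In statements about \eqref{eq:LR} we have $k=2$. Functions on $D$ are extended by zero, and
\[
\|g\|_{M^s}=\sup_{x\in\R^n,\,r>0}r^{\frac{2k-n}{s}}\|g\|_{L^s(B_r(x))},\qquad
\|g\|_{M^{(s,1)}}=\sup_{x\in\R^n,\,r>0}r^{\frac{2k-n}{s}}\|g\|_{L^{s,1}(B_r(x))}.
\]
Our smallness condition for \eqref{eq:LR} is
\begin{equation}\label{eq:small}
\|V\|_{M^2}+\|\na V\|_{M^2}+\|w\|_{M^2}+\|\om\|_{M^2}+\|F\|_{M^{(4/3,1)}}\le\ep .
\end{equation}
For $n=4$ this is the condition of \cite{LR,GXZ}. Given $1<p<\infty$, an integer $j\ge1$ and $1\le q\le\infty$, we call $(j,q)$ \emph{admissible} if
\begin{equation}\label{eq:adm}
j\le k+1,\qquad \frac1q\ge\frac1p-\frac{2k-j}{n},\qquad \frac1q>\frac{j-1}{2k}.
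\end{equation}
For $k=2$, this means that $W^{4,p}\subset W^{j,q}$, and that $q<\infty$, $q<4$, $q<2$ for $j=1,2,3$ respectively.

\begin{theorem}[Global and local $L^p$ estimates]\label{thm:main}
Let $n\ge4$, $1<p<\infty$, and let $(j,q)$ be admissible. There are $\ep,C>0$, depending only on $n,m,p,q,D$, with the following properties. Assume \eqref{eq:small} and $f\in L^p(D)$.
\begin{enumerate}
\item[(i)] Let $u_0\in W^{4,p}(D)$. Then \eqref{eq:LR} has at most one weak solution $u\in W^{2,2}(D)$ with $u-u_0\in W^{2,2}_0(D)$, and it has one if $p\ge\frac{2n}{n+4}$. This solution satisfies
\[
\|u\|_{W^{j,q}(D)}\le C\big(\|f\|_{L^p(D)}+\|u_0\|_{W^{4,p}(D)}\big).
\]
\item[(ii)] If $D=B_1$, every weak solution $u\in W^{2,2}(B_1)$ satisfies
\[
\|u\|_{W^{j,q}(B_{1/2})}\le C\big(\|f\|_{L^p(B_1)}+\|u\|_{L^1(B_1)}\big).
\]
\item[(iii)] If $p<4/3$ and the $M^{4/3}$ norms of $\na^2V,\na w,\na\om$ are at most $\Lambda$, then both estimates hold with $W^{4,p}$ in place of $W^{j,q}$, and with $C$ depending also on $\Lambda$.
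\end{enumerate}
\end{theorem}

The theorem of \cite{GXZ} quoted above is the case $n=4$, $j=3$, $p<4/3$ of (ii). For $n/4<p<n/3$, the choice $j=1$ in (i) gives $u\in C^{0,4-n/p}(\overline D)$. The coefficients $w$ and $\om$ may also carry two spatial indices, as in $\pa_s(w_{st}\pa_tu)+\pa_s\om_{st}\pa_tu$, with no change in the proofs. Thus the system of \cite{Struwe,GWX} is included.

The range of exponents cannot be enlarged.

\begin{theorem}[Optimality]\label{thm:sharp}
If $(j,q)$ is not admissible, then the estimate in Theorem \ref{thm:main}(ii) fails for every $\ep>0$. Likewise, (iii) fails for every $p\ge4/3$.
\end{theorem}

In dimension four, global regularity needs no smallness.

\begin{corollary}\label{cor:four}
Let $n=4$, $1<p<\infty$, $V\in W^{1,2}(D)$, $w,\om\in L^2(D)$, $F\in L^{4/3,1}(D)$ and $f\in L^p(D)$. If $u\in W^{2,2}(D)$ solves \eqref{eq:LR} and $u-u_0\in W_0^{2,2}(D)$ for some $u_0\in W^{4,p}(D)$, then $u\in W^{j,q}(D)$ for all admissible $(j,q)$.
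\end{corollary}

Next we consider coefficients of critical growth. Put $e=|\na u|^4+|\na^2u|^2$ and assume
\begin{equation}\label{eq:GC}
|V|\le\Lambda|\na u|,\qquad |\na V|+|w|+|\om|\le\Lambda e^{1/2},\qquad |F|\le\Lambda|\na u|\,e^{1/2}.
\end{equation}

\begin{theorem}[Critical growth]\label{thm:GC}
Let $n\ge4$, $1<p<\infty$ and $\Lambda>0$. There are $\ep,C>0$, depending only on $n,m,p,\Lambda$, such that the following holds. If $u\in W^{2,2}(B_1)$ solves \eqref{eq:LR} with $f\in L^p(B_1)$, \eqref{eq:GC} holds and $\|e\|_{M^1}\le\ep^4$, then
\begin{equation}\label{eq:GCest}
\|\na^ju\|_{L^{4p/j}(B_{1/2})}^{4/j}\le C\big(1+\|f\|_{L^p(B_1)}\big),\qquad j=1,2,3.
\end{equation}
If moreover $\na V,w,\om\in W^{1,1}_\loc$ and $|\na^2V|+|\na w|+|\na\om|\le\Lambda(|\na^3u|+e^{3/4})$, then \eqref{eq:GCest} also holds for $j=4$.
\end{theorem}

Approximate biharmonic maps into closed manifolds satisfy these growth conditions \cite{LR,Struwe,GWX}. So Theorem \ref{thm:GC} removes the restriction $p>n/4$ from the $W^{4,p}$ estimate of \cite{GWX}. It also replaces the polynomial dependence on $\|f\|_{L^p}$ there by a linear one.

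Theorem \ref{thm:main} is deduced from a result on the operators
\begin{equation}\label{eq:L}
\cL u=(-\De)^ku+\sum_{1\le|\al|\le k}\ \sum_{|\be|\le k-1}(-1)^{|\be|}\pa^\be\big(a_{\al\be}\,\pa^\al u\big),
\end{equation}
where the $a_{\al\be}$ are measurable $m\times m$ matrices. Let $\cM$ be the centered maximal operator, and set
\[
\cF=\{\mu\in L^1(D):\ \mu\ge0,\ \|\mu\|_{M^1}\le1\},\qquad h_\mu=(\cM\mu)^{1/(2k)}.
\]
We say that $\cL$ satisfies $(H_\ep)$ if the following hold, with $i=|\al|$ and $j=|\be|$:
\begin{enumerate}
\item[(H1)] there is $\mu_0\in\cF$ such that $|a_{\al\be}|\le\ep\,\mu_0^{(2k-i-j)/(2k)}$ for all $\al,\be$;
\item[(H2)] $\|h_\mu^{\,i+j-k}a_{\al\be}\|_{M^2}\le\ep$ for all $\mu\in\cF$, whenever $i+j>k$;
\item[(H3)] $\|h_\mu^{\,i}(a_{\al0}+a_{\al0}^T)\|_{M^1}\le\ep$ for all $\mu\in\cF$ and all $\al$.
\end{enumerate}
Antisymmetry enters through (H3). In Section \ref{sec:structure} we check these conditions for \eqref{eq:LR} and for the Morrey version of the system of \cite{dLG}.

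\begin{theorem}[Even order systems and pointwise estimates]\label{thm:general}
Let $k\ge2$ and $n\ge2k$.
\begin{enumerate}
\item[(a)] For $0<\de\le1/4$ there are $\ep,C>0$, depending only on $n,m,k,\de,D$, with the following property. Assume $(H_\ep)$ and put $h=1+h_{\mu_0}$. If $u\in W_0^{k,2}(D)$ solves $\cL u=f$ and $h^\de f\in L^1(D)$, then for $1\le i\le k$ and a.e.\ $x\in D$,
\[
|\na^iu(x)|\le C\int_D\frac{\big(1+|x-y|h(x)\big)^{i-1+\de}\big(1+|x-y|h(y)\big)^{\de}}{|x-y|^{n-2k+i}}\,|f(y)|\,dy .
\]
\item[(b)] Parts (i) and (ii) of Theorem \ref{thm:main} hold for $\cL u=f$ under $(H_\ep)$, with $W^{k,2}$, $W^{2k,p}$, $\frac{2n}{n+2k}$ in place of $W^{2,2}$, $W^{4,p}$, $\frac{2n}{n+4}$, and with constants depending also on $k$. The range \eqref{eq:adm} is optimal for every $k$.
\end{enumerate}
\end{theorem}

\subsection{Strategy of the proof}

The arguments of \cite{GXZ,GXZ2,GWX} change the gauge, prove a decay estimate and then raise the integrability by iteration. We proceed in three different steps.
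\begin{enumerate}
\item We estimate solutions $\phi$ of the adjoint system in $W^{k,2}$ and in $L^2(\mu\,dx)$, uniformly in $\mu\in\cF$. The test function has derivatives close to $\phi\,\pa^\al U$, where $(-\De)^kU=\mu$. The principal part then produces $\int|\phi|^2\mu$, while the antisymmetric terms cancel.
\item By duality, this estimate identifies every $W_0^{k,2}$ solution with a Neumann series. We sum the series pointwise, using the weight $h$.
\item The $L^p$ estimates follow from the pointwise bound and Riesz potential theory.
\end{enumerate}

The first step is an estimate of Wente type. It rests on the commutator theorem of Coifman, Rochberg and Weiss \cite{CRW}, whose link with compensation goes back to \cite{CLMS}. Passing to a squared norm in order to exploit antisymmetry appears in Rivi\`ere's work on Schr\"odinger systems \cite{Riv11}. Testing a higher order equation with the solution times a potential is a device of Maz'ya \cite{Maz}. In the second step we use a kernel inequality of $3G$ type, as Grunau and Sweers \cite{GS} did for polyharmonic operators with bounded lower order terms.

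Section \ref{sec:prelim} collects the tools. Sections \ref{sec:adjoint} and \ref{sec:pointwise} carry out the first two steps. The global and local estimates are proved in Sections \ref{sec:global} and \ref{sec:local}, Theorem \ref{thm:GC} in Section \ref{sec:GC}, and optimality in Section \ref{sec:examples}.

We write $X\lesssim Y$ for $X\le CY$. Unless stated otherwise, $C$ depends only on $n,m,k,D$ and the exponents involved. In particular it is independent of $\mu\in\cF$.

\section{Preliminaries and auxiliary results}\label{sec:prelim}

\subsection{Weights and fractional Riesz operators}

For $0<s<n$ let $I_sg=|\cdot|^{s-n}*g$. The next lemma is essentially known: see Coifman--Rochberg \cite{CR} for (a), Hedberg \cite{Hed} and Adams \cite{Adams} for (b), and Chiarenza--Frasca \cite{CF} and Olsen \cite{Olsen} for (c) and (d). We include the short proof.

\begin{lemma}\label{lem:weight}
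Let $0\ne\mu\in\cF$ and $h=h_\mu$.
\begin{enumerate}
\item[(a)] $|\{z\in B_r(x):h(z)>\lambda\}|\lesssim r^n\lambda^{-2k}\min\{h(x),1/r\}^{2k}$. Hence
\[
\fint_{B_r(x)}h^t\lesssim\min\{h(x),1/r\}^t\qquad(0\le t<2k),
\]
and $h^t$ is an $A_1$ weight for these $t$.
\item[(b)] $I_s(h^t)\lesssim h^{t-s}$ and $I_s\mu\lesssim h^{2k-s}$ for $0<s<t<2k$.
\item[(c)] $\|h^sI_sg\|_{L^q(\R^n)}\lesssim\|g\|_{L^q(\R^n)}$ for $1<q<2k/s$.
\item[(d)] $\|h^sI_sg\|_{M^2}\lesssim\|g\|_{M^2}$ for $0<s<k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $B=B_r(x)$ and $\lambda_0=\sup_{\rho\ge r}\fint_{B_\rho(x)}\mu$, so that $\lambda_0\lesssim\min\{h(x),1/r\}^{2k}$. On $B$ we have $\cM\mu\le\cM(\mu1_{3B})+C\lambda_0$, and $\int_{3B}\mu\lesssim r^n\lambda_0$. Now use the weak type $(1,1)$ bound for $\cM$.

(b) By (a), $I_s(h^t)(x)\lesssim\sum_{\rho\in2^{\mathbb Z}}\rho^s\min\{h(x),1/\rho\}^t\lesssim h(x)^{t-s}$. The same sum with $t=2k$ bounds $I_s\mu(x)$.

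(c) Let $g\ge0$, and fix $\tau>0$ with $(s+\tau)q<2k$. By H\"older's inequality and (b),
\[
(I_sg)^q\le I_s\big(g^qh^{-(s+\tau)(q-1)}\big)\big(I_sh^{s+\tau}\big)^{q-1}
\lesssim h^{\tau(q-1)}I_s\big(g^qh^{-(s+\tau)(q-1)}\big).
\]
Multiply by $h^{sq}$, integrate, and use $I_s(h^{sq+\tau(q-1)})\lesssim h^{(s+\tau)(q-1)}$.

(d) On a ball $B$ of radius $r$, apply (c) to $g1_{2B}$. The potential of the remaining part of $g$ is $\lesssim r^{s-k}\|g\|_{M^2}$ on $B$, and $\|h^s\|_{L^2(B)}\lesssim r^{n/2-s}$ by (a).
\end{proof}

For integers $0<s<n$, we have $|v|\lesssim I_s|\na^sv|$ if $v\in W_0^{s,1}(D)$. For $v\in W^{s,1}(D)$ we have (see \cite[Lemma 4.15]{AF})
\begin{equation}\label{eq:Sob}
|v|\lesssim I_s\Big(1_D\sum_{t\le s}|\na^tv|\Big)\quad\text{a.e.\ in }D.
\end{equation}
Since $D$ is bounded, Lemma \ref{lem:weight}(c) therefore gives, for all $\mu\in\cF$,
\begin{align}
\|h_\mu^sv\|_{L^2(D)}&\lesssim\|\na^sv\|_{L^2(D)},&& v\in W_0^{s,2}(D),\quad s=0,\dots,k-1,\label{eq:FP}\\
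\|h_\mu^s\na^iu\|_{L^2(D)}&\lesssim\|u\|_{W^{k,2}(D)},&& 0\le s\le k-i,\quad s<k.\label{eq:FP2}
\end{align}

\subsection{The Green operator}

Let $G(x,y)$ be the Green function of $(-\De)^k$ on $D$ with Dirichlet conditions. We use two classical results; both are also presented in \cite{GGS}.
\begin{enumerate}
\item[(G1)] (Krasovski\u{\i} \cite{Kra}) $|\na_x^i\na_y^jG(x,y)|\lesssim|x-y|^{2k-n-i-j}$ whenever $i+j\ge1$.
\item[(G2)] (Agmon--Douglis--Nirenberg \cite{ADN}) For $1<q<\infty$ and integers $k\le s\le2k$, the map $(-\De)^k\colon W^{s,q}\cap W_0^{k,q}(D)\to W^{s-2k,q}(D)$ is an isomorphism.
\end{enumerate}

A family $\ff=(f_\be)_{|\be|\le k-1}$ in $L^1(D,\R^m)$ acts as a distribution by $\langle\ff,\phi\rangle=\sum_\be\int f_\be\cdot\pa^\be\phi$. A single function is regarded as a family with only the component $\be=0$. Fix $t_0\in(1,\frac n{n-1})$. Then $\ff\in W^{-k,t_0}(D)$, and
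\[
G\ff=\sum_\be\int_D\pa_y^\be G(\cdot,y)f_\be(y)\,dy
\]
is the only solution of $(-\De)^kv=\ff$ in $W_0^{k,t_0}(D)$. By (G1),
\begin{equation}\label{eq:Gpt}
|\na^iG\ff|\lesssim\sum_\be I_{2k-i-|\be|}|f_\be|,
\end{equation}
provided $i\ge1$ and $i+|\be|<2k$ for all nonzero components.

If $|\al|+|\be|=2k$ and $|\be|\le k$, the operator $Tg=\pa^\al\int_D\pa_y^\be G(\cdot,y)g(y)\,dy$ is bounded on $L^2(D)$ by (G2) and has a standard kernel by (G1). So it is a Calder\'on--Zygmund operator on $D$, which is a space of homogeneous type. The weighted inequality and the commutator theorem hold on such spaces (see \cite{AV} and \cite{CRW,BC}). They give
\begin{align}
\|h_\mu^sTg\|_{L^q(D)}&\lesssim\|h_\mu^sg\|_{L^q(D)}\qquad(1<q<\infty,\ 0\le sq<2k),\label{eq:CZ}\\
\|U\,Tg-T(Ug)\|_{L^2(D)}&\lesssim[U]_{BMO(\R^n)}\|g\|_{L^2(D)}.\label{eq:CRW}
\end{align}

\subsection{The structure conditions}\label{sec:structure}

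Up to a constant factor in $\ep$, (H1) says that $\|a_{\al\be}\|_{M^{2k/l}}\le\ep$, where $l=2k-i-j$. Indeed, one can take for $\mu_0$ the average of the functions $|a_{\al\be}/\ep|^{2k/l}$. In particular the conditions are stable, up to constants, under finite sums of coefficients.

\begin{lemma}\label{lem:structure}
Condition $(H_{C\ep})$ holds if each $a=a_{\al\be}$ is of one of the following types:
\begin{enumerate}
\item $\|\na^ta\|_{M^2}\le\ep$ for $0\le t\le\max\{i+j-k,0\}$, and $a$ is antisymmetric if $j=0$;
\item $i+j<k$ and $\|a\|_{M^{(2k/(k+1),1)}}\le\ep$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $D$ is bounded and $n\ge2k$, H\"older's inequality gives $\|a\|_{M^s}\lesssim\|a\|_{M^t}$ for $s\le t$. This proves (H1) when $i+j\le k$.

Let $s=i+j-k>0$, so that $l=k-s$. By \eqref{eq:Sob}, $|a|\lesssim\ep I_s(\mu^{1/2})$ for some $\mu\in\cF$, and Lemma \ref{lem:weight}(d) gives (H2). Moreover $|a|\lesssim\ep I_s(h_\mu^k)\lesssim\ep h_\mu^l$. Hence $|a/\ep|^{k/l}\lesssim h_\mu^s|a/\ep|$, and (H1) follows from (H2).

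Condition (H3) is trivial for type (1). For type (2) we have $h_\mu^i\le1+h_\mu^{k-1}$, and Lemma \ref{lem:weight}(a) yields
\[
\int_{B_r}|a|h_\mu^{i}\lesssim\|a\|_{L^{\frac{2k}{k+1},1}(B_r)}\,\|1+h_\mu^{k-1}\|_{L^{\frac{2k}{k-1},\infty}(B_r\cap D)}\lesssim\ep\,r^{n-2k}.\qedhere
\]
\end{proof}

System \eqref{eq:LR} can be written as
\begin{equation}\label{eq:LRdiv}
\De^2u-\dv\big(\na V\cdot\na u+V\cdot\na^2u+(w+\om)\na u\big)+\om\De u-F\cdot\na u=f .
\end{equation}
Here $F$ is of type (2) and all other coefficients are of type (1). Thus \eqref{eq:small} implies $(H_{C\ep})$, and parts (i) and (ii) of Theorem \ref{thm:main} are special cases of Theorem \ref{thm:general}(b).

\begin{remark}\label{rem:dLG}
The inhomogeneous system of de Longueville and Gastel is
\[
\De^ku=\sum_{l=0}^{k-1}\De^l(V_l\cdot\na u)+\sum_{l=0}^{k-2}\De^l\dv(w_l\na u)+f,\qquad V_0=\na\eta+F,
\]
with $V_l\in W^{2l+1-k,2}$, $w_l\in W^{2l+2-k,2}$, $\eta\in W^{2-k,2}$ antisymmetric, and $F\in W^{2-k,\frac{2k}{k+1},1}$. For $n\ge2k$, build these spaces on $M^2$ and $M^{(2k/(k+1),1)}$. A space of order $-s$ consists of sums of derivatives of order at most $s$.

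Apart from $V_0$, each term of the weak formulation is a sum of expressions $c\,\pa u\cdot\pa^\sigma\phi$, where $1\le|\sigma|\le2k-2$ and $c$ has order $|\sigma|+1-k$. If $|\sigma|\ge k$, move $|\sigma|+1-k$ derivatives off $\phi$. Otherwise, move the derivatives in the representation of $c$ onto the other two factors. Only terms of type (1) with $j\ge1$ appear. The second procedure turns $\na\eta$ into terms of type (1) and $F$ into terms of type (2). So Theorem \ref{thm:general} applies when the coefficients are small in these spaces.
\end{remark}

We now fix notation for Sections \ref{sec:adjoint}--\ref{sec:local}. Replacing $\mu_0$ by $\frac12(\mu_0+c1_D)$ and $\ep$ by $2\ep$, we may assume $\mu_0\gtrsim1$ on $D$. We write $h=h_{\mu_0}$. On $D$, this weight is bounded below and is comparable to the one in Theorem \ref{thm:general}(a). By (H1),
\begin{equation}\label{eq:coef}
|a_{\al\be}|\le\ep\,h^{k-i}\mu_0^{(k-j)/(2k)}\le\ep\,h^{2k-i-j}.
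\end{equation}
Put
\[
Au=\Big(\sum_\al a_{\al\be}\pa^\al u\Big)_\be,\qquad \cB(u,\phi)=\int_D\na^ku\cdot\na^k\phi+\langle Au,\phi\rangle .
\]
By \eqref{eq:FP2} and \eqref{eq:coef}, $Au\in L^1(D)$ for all $u\in W^{k,2}(D)$. The equation $\cL u=\ff$ means that $\cB(u,\phi)=\langle\ff,\phi\rangle$ for all $\phi\in C_c^\infty(D,\R^m)$.

\section{An estimate for the adjoint system}\label{sec:adjoint}

For $\phi\in W_0^{k,2}(D)$ set
\[
E=E(\phi)=\|\na^k\phi\|_{L^2},\qquad N=N(\phi)=\sup_{\mu\in\cF}\Big(\int_D|\phi|^2\mu\Big)^{1/2}.
\]
The $L^2$ norm of $\mu_0^{(k-j)/(2k)}\na^j\phi$ is at most $N$ if $j=0$. By \eqref{eq:FP} it is $\lesssim E$ if $1\le j\le k-1$. Hence \eqref{eq:coef} gives, for every measurable $\xi$,
\begin{equation}\label{eq:cont}
\int_D|a_{\al\be}|\,|\xi|\,|\pa^\be\phi|\lesssim\ep\,\|h^{k-|\al|}\xi\|_{L^2}\,(E+N).
\end{equation}

\begin{proposition}\label{prop:adjoint}
Assume $(H_\ep)$ with $\ep=\ep(n,m,k,D)$ small, and assume that the $a_{\al\be}$ are bounded. For each $g\in L^\infty(D,\R^m)$ there is a unique $\phi\in W_0^{k,2}(D)$ with
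\begin{equation}\label{eq:adj}
\cB(v,\phi)=\int_Dv\cdot g\qquad\text{for all }v\in W_0^{k,2}(D).
\end{equation}
It belongs to $W_0^{k,q}(D)$ for all $q<\infty$, and $E(\phi)+N(\phi)\le C\|g\|_{L^\infty}$ with $C=C(n,m,k,D)$.
\end{proposition}

\begin{proof}
The lower order terms in \eqref{eq:adj} contain at most $k-1$ derivatives of $\phi$. Therefore the Fredholm alternative applies. For the same reason, repeated use of (G2) and the Sobolev embedding shows that any solution lies in $W_0^{k,q}$ for all $q<\infty$. In particular it is bounded, and $N<\infty$. It remains to prove the estimate, which gives uniqueness and hence existence.

\emph{Step 1. The energy.} Take $v=\phi$. By \eqref{eq:cont} and \eqref{eq:FP}, $E^2\lesssim\ep E(E+N)+E\|g\|_{L^\infty}$. Thus
\begin{equation}\label{eq:E}
E\lesssim\ep N+\|g\|_{L^\infty}.
\end{equation}

\emph{Step 2. A test function.} Let $\mu\in\cF$ be bounded, and let $U$ be its convolution with the fundamental solution of $(-\De)^k$ in $\R^n$. Then $U\in C^{2k-1}(\R^n)$, and by Lemma \ref{lem:weight}(b),
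\begin{equation}\label{eq:U}
|\na^iU|\lesssim I_{2k-i}\mu\lesssim h_\mu^i\qquad(1\le i\le k).
\end{equation}
Lemma \ref{lem:weight}(a) and Poincar\'e's inequality give $[U]_{BMO}\lesssim1$.

Let $\Pi$ be the orthogonal projection in $L^2(D)$ onto $\na^kW_0^{k,2}(D)$. Its components are operators $T$ as in \eqref{eq:CRW}. Define $\chi\in W_0^{k,2}(D)$ by $\na^k\chi=\Pi(U\na^k\phi)$. Since $\Pi\na^k\phi=\na^k\phi$,
\begin{equation}\label{eq:comm}
\|U\na^k\phi-\na^k\chi\|_{L^2}\lesssim E .
\end{equation}
For $1\le|\al|\le k$ set
\[
\psi=U\phi-\chi\in W_0^{k,2}(D),\qquad \xi_\al=\pa^\al\psi-\phi\,\pa^\al U\in W_0^{k-|\al|,2}(D).
\]
Let $|\ga|=k-|\al|$ and expand $\pa^\ga\xi_\al$ by the Leibniz rule. The two terms $\phi\,\pa^{\al+\ga}U$ cancel, so
\[
|\pa^\ga\xi_\al|\lesssim|U\na^k\phi-\na^k\chi|+\sum_{j=1}^{k-1}h_\mu^{k-j}|\na^j\phi| .
\]
By \eqref{eq:comm} and \eqref{eq:FP} we conclude that
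\begin{equation}\label{eq:xi}
\|h^{k-|\al|}\xi_\al\|_{L^2}\lesssim\|\na^{k-|\al|}\xi_\al\|_{L^2}\lesssim E .
\end{equation}
Since $k\ge2$, we also have $\|\psi\|_{L^1}\lesssim\|\na\psi\|_{L^2}\lesssim\|h_\mu\phi\|_{L^2}+E\lesssim E$.

\emph{Step 3. The principal part.} We have $\int|\phi|^2\mu=\int\na^kU\cdot\na^k|\phi|^2$. Apart from $2\phi\cdot\na^k\phi$, the terms of $\na^k|\phi|^2$ are bounded by products $|\na^j\phi||\na^{k-j}\phi|$ with $1\le j\le k-1$. By \eqref{eq:U} and \eqref{eq:FP}, each of them contributes at most $C\|h_\mu^{k-j}\na^j\phi\|_{L^2}\|h_\mu^j\na^{k-j}\phi\|_{L^2}\lesssim E^2$. Together with \eqref{eq:xi} for $|\al|=k$, this gives
\begin{equation}\label{eq:principal}
\Big|\int_D\na^k\psi\cdot\na^k\phi-\frac12\int_D|\phi|^2\mu\Big|\lesssim E^2 .
\end{equation}

\emph{Step 4. The lower order terms.} Insert $\pa^\al\psi=\xi_\al+\phi\,\pa^\al U$ into $\langle A\psi,\phi\rangle$. By \eqref{eq:cont} and \eqref{eq:xi}, the terms with $\xi_\al$ are $\lesssim\ep E(E+N)$. The others are
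\[
J_{\al\be}=\int_D\pa^\al U\,(a_{\al\be}\phi)\cdot\pa^\be\phi .
\]
Write $i=|\al|$ and $j=|\be|$. If $j=0$, only the symmetric part of $a_{\al0}$ contributes, and (H3) gives $|J_{\al0}|\lesssim\ep N^2$. If $j\ge1$ and $i+j>k$, then (H2) and \eqref{eq:FP} give
\[
|J_{\al\be}|\lesssim\big\|h_\mu^{i+j-k}|a_{\al\be}|\phi\big\|_{L^2}\,\|h_\mu^{k-j}\na^j\phi\|_{L^2}\lesssim\ep NE .
\]
If $j\ge1$ and $i+j\le k$, then (H1) gives
\[
|a_{\al\be}|h_\mu^i\le\ep\mu_0^{1/2}h^{k-i-j}h_\mu^i\le\ep\mu_0^{1/2}\big(h^{k-j}+h_\mu^{k-j}\big),
\]
and again $|J_{\al\be}|\lesssim\ep NE$.

Now take $v=\psi$ in \eqref{eq:adj}. By \eqref{eq:principal} and these bounds,
\[
\int_D|\phi|^2\mu\lesssim E^2+\ep N^2+\|g\|_{L^\infty}^2 .
\]
By monotone convergence, the supremum of the left side over bounded $\mu\in\cF$ is $N^2$. Since $N<\infty$, the estimate follows from \eqref{eq:E} when $\ep$ is small.
\end{proof}

\section{Pointwise estimates via the Neumann series}\label{sec:pointwise}

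Fix $0<\de\le1/4$. For $i\ge1$, $j\ge0$ and $r=|x-y|$, define
\[
K_{ij}(x,y)=r^{2k-n-i-j}\big(1+rh(x)\big)^{i-1+\de}\big(1+rh(y)\big)^{j+\de},
\]
and set
\[
K_i\ff(x)=\sum_\be\int_DK_{i,|\be|}(x,y)|f_\be(y)|\,dy,\qquad \|\ff\|_\de=\sum_\be\int_Dh^{|\be|+\de}|f_\be| .
\]
Let $\cM_s\Phi=(\cM|\Phi|^s)^{1/s}$. For a function $\Phi$ on $D$, $1\le i<2k$ and $\de s'<2k$, we have on $D$
\begin{equation}\label{eq:Kprop}
hK_i\Phi\le K_{i+1}\Phi,\qquad h^{i-1+\de}\|\Phi\|_\de\lesssim K_i\Phi\lesssim h^{i-1+\de}\cM_s\Phi .
\end{equation}
The first inequality is immediate. The second holds because $K_{i0}\ge r^{2k-n-1+2\de}h(x)^{i-1+\de}h(y)^\de$ and the power of $r$ is negative. The third follows from H\"older's inequality and Lemma \ref{lem:weight}(a) on dyadic annuli around $x$. In particular $K_i1$ is comparable to $h^{i-1+\de}$ on $D$.

\begin{lemma}\label{lem:3G}
Let $1\le i'\le k$, $0\le j,j'\le k-1$ and $1\le i<2k-j'$. Then
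\[
\int_{\R^n}|x-z|^{2k-n-i-j'}\,h(z)^{2k-i'-j'}K_{i'j}(z,y)\,dz\lesssim K_{ij}(x,y).
\]
\end{lemma}

\begin{proof}
Put $r=|x-y|$, $\rho=|z-y|$, $l=2k-i'-j'$ and $t=2k-1-j'+\de$. Then $1\le l<t<2k$, and
\[
h(z)^lK_{i'j}(z,y)\lesssim\rho^{j'-j-n}\big[(\rho h(z))^l+(\rho h(z))^t\big]\big(1+\rho h(y)\big)^{j+\de}.
\]
On $B_{r/2}(x)$, $\rho$ is comparable to $r$ and the square bracket is $\lesssim1+r^th(z)^t$. Since $t-(2k-i-j')=i-1+\de>0$, Lemma \ref{lem:weight}(b) bounds the integral over this ball by
\[
Cr^{j'-j-n}\big(1+rh(y)\big)^{j+\de}\big(r^{2k-i-j'}+r^th(x)^{i-1+\de}\big)\lesssim K_{ij}(x,y).
\]
Outside this ball, $|x-z|\gtrsim r+\rho$. By Lemma \ref{lem:weight}(a) on annuli around $y$, the remaining integral is at most
\[
C\sum_{\rho\in r2^{\mathbb Z}}(r+\rho)^{2k-n-i-j'}\Theta(\rho),\qquad
\Theta(\rho)=\rho^{j'-j}\min\{1,\rho h(y)\}^l\max\{1,\rho h(y)\}^{j+\de}.
\]
The continuous function $\Theta$ is a power with exponent $2k-i'-j\ge1$ for $\rho<1/h(y)$, and with exponent $j'+\de$ for $\rho>1/h(y)$. So $\Theta(\rho)\le(\rho/r)^\de\Theta(r)$ for $\rho\le r$. For $\rho\ge r$ we have
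\[
\Theta(\rho)\le(\rho/r)^{j'+\de}r^{j'-j}\big(1+rh(y)\big)^{j+\de}.
\]
As $2k-n-i+\de<0$, the sum is $\lesssim r^{2k-n-i-j}(1+rh(y))^{j+\de}\le K_{ij}(x,y)$.
\end{proof}

The next lemma uses only (H1), and $\ep$ need not be small.

\begin{lemma}\label{lem:step}
Let $D'\subset D$ be open, $v\in W^{k,1}(D')$ and $Av\in L^1(D')$. Suppose that $|\na^iv|\le K_i\ff$ on $D'$ for $1\le i\le k$. Then $\tilde v=G(1_{D'}Av)$ satisfies
\begin{equation}\label{eq:step}
|\na^i\tilde v|\lesssim\ep K_i\ff\quad\text{on }D,\qquad1\le i\le k .
\end{equation}
If $\ff=\Phi$ is a function, $1<q<\infty$ and $0\le sq<2k$, then also
\begin{equation}\label{eq:top}
\|h^s\na^{k+1}\tilde v\|_{L^q(D)}\lesssim\ep\,\|h^sK_{k+1}\Phi\|_{L^q(D)} .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:coef}, $|(Av)_\be|\lesssim\ep\sum_{i'=1}^kh^{2k-i'-|\be|}K_{i'}\ff$ on $D'$. Now \eqref{eq:Gpt} and Lemma \ref{lem:3G} give \eqref{eq:step}. In the same way, the components with $|\be|\le k-2$ contribute at most $C\ep K_{k+1}\Phi$ to $|\na^{k+1}\tilde v|$. If $|\be|=k-1$, then $|(Av)_\be|\lesssim\ep K_{k+1}\Phi$ by \eqref{eq:Kprop}, and we apply \eqref{eq:CZ}.
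\end{proof}

\begin{proposition}\label{prop:rep}
Assume $(H_\ep)$ with $\ep=\ep(n,m,k,\de,D)$ small, and let $\|\ff\|_\de<\infty$. Then
\[
S\ff=\sum_{l\ge0}(-GA)^lG\ff
\]
converges in $W_0^{k,t_0}(D)$ and has norm $\lesssim\|\ff\|_\de$ there. Moreover $AS\ff\in L^1$, $\cL S\ff=\ff$, and
\begin{equation}\label{eq:Spt}
|\na^iS\ff|\lesssim K_i\ff\qquad(1\le i\le k).
\end{equation}
If $u\in W_0^{k,2}(D)$ solves $\cL u=\ff$, then $u=S\ff$.
\end{proposition}

\begin{proof}
By \eqref{eq:coef}, \eqref{eq:Gpt}, Fubini's theorem and Lemma \ref{lem:weight}(b),
\begin{equation}\label{eq:contr}
\|AG\ff\|_\de\lesssim\ep\sum_{i=1}^k\sum_\be\int h^{2k-i+\de}I_{2k-i-|\be|}|f_\be|\lesssim\ep\|\ff\|_\de .
\end{equation}
For small $\ep$, the operator $AG$ thus has norm at most $1/2$ with respect to $\|\cdot\|_\de$. Hence $S\ff=G(1+AG)^{-1}\ff$ is well defined, $AS\ff\in L^1$, and $S\ff=G(\ff-AS\ff)$. The last identity gives $\cL S\ff=\ff$. By \eqref{eq:Gpt} and \eqref{eq:step}, $|\na^i(GA)^lG\ff|\le C(C\ep)^lK_i\ff$, which proves \eqref{eq:Spt}.

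Now let $u\in W_0^{k,2}(D)$ solve $\cL u=\ff$. The truncated coefficients $1_{\{h\le\nu\}}a_{\al\be}$ are bounded and satisfy $(H_\ep)$ with the same $\mu_0$. Denote the associated objects by $A_\nu$, $\cB_\nu$, $S_\nu$. By dominated convergence, $A_\nu G\to AG$ strongly with respect to $\|\cdot\|_\de$. All these operators have norm at most $1/2$, so $S_\nu\ff\to S\ff$ in $L^1$.

Fix $g\in L^\infty$, and let $\phi_\nu$ be given by Proposition \ref{prop:adjoint} for $\cB_\nu$. It lies in $W_0^{k,t_0'}(D)\subset C^{k-1}(\overline D)$. By density, it can be used as a test function in the equations for $u$ and for $S_\nu\ff$. Again by density, \eqref{eq:adj} holds for all $v\in W_0^{k,t_0}(D)$. Therefore
\[
\int_Du\cdot g=\cB_\nu(u,\phi_\nu)=\langle\ff,\phi_\nu\rangle-\langle(A-A_\nu)u,\phi_\nu\rangle,\qquad
\int_DS_\nu\ff\cdot g=\cB_\nu(S_\nu\ff,\phi_\nu)=\langle\ff,\phi_\nu\rangle .
\]
Subtract these identities. By \eqref{eq:cont} and Proposition \ref{prop:adjoint},
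\[
\Big|\int_D(u-S_\nu\ff)\cdot g\Big|\lesssim\|g\|_{L^\infty}\sum_{i=1}^k\big\|1_{\{h>\nu\}}h^{k-i}\na^iu\big\|_{L^2}.
\]
The right side tends to zero as $\nu\to\infty$, by \eqref{eq:FP2}. Hence $u=S\ff$.
\end{proof}

Theorem \ref{thm:general}(a) is the case $\ff=f$ of this proposition.

\section{Optimal global estimates}\label{sec:global}

\begin{lemma}\label{lem:Lq}
Let $1<p<\infty$ and let $(j,q)$ be admissible. If $\de=\de(n,k,p,q)$ is small, then
\[
\|\Phi\|_\de+\|K_j\Phi\|_{L^q(D)}\lesssim\|\Phi\|_{L^p(D)} .
\]
If $k=2$, $p<4/3$ and $\de=\de(p)$ is small, then $\|hK_3\Phi\|_{L^p(D)}\lesssim\|\Phi\|_{L^p(D)}$.
\end{lemma}

\begin{proof}
Put $\tilde\Phi=|\Phi|+I_\de(h^\de|\Phi|)$ and $\sigma=j-1+\de$. Expand the kernel, and use that $I_aI_b$ is a multiple of $I_{a+b}$ when $a+b<n$. Since $2k-1+2\de<n$, we get
\begin{equation}\label{eq:Kriesz}
K_j\Phi\lesssim I_{2k-j}\tilde\Phi+h^\sigma I_\sigma I_{2k-j}\tilde\Phi .
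\end{equation}
Choose $0<\tau<\min\{1-\frac1p,\frac1{2k}\}$ and define $p_1,q_1$ by
\[
\frac1{p_1}=\min\Big\{\frac1q+\frac{2k-j}n,\ 1-\tau\Big\},\qquad\frac1{q_1}=\frac1{p_1}-\frac{2k-j}n .
\]
By \eqref{eq:adm} and $n\ge2k$, we have $1<p_1\le p$, $q_1\ge q$ and $\frac1{q_1}>\frac{j-1}{2k}$. Take $\de$ so small that $\de p_1'<2k$ and $\sigma q_1<2k$.

The dual form of Lemma \ref{lem:weight}(c) gives $\|\tilde\Phi\|_{L^{p_1}(\R^n)}\lesssim\|\Phi\|_{L^{p_1}}$. By the Hardy--Littlewood--Sobolev inequality and Lemma \ref{lem:weight}(c), the right side of \eqref{eq:Kriesz} has $L^{q_1}$ norm $\lesssim\|\Phi\|_{L^{p_1}}$. As $D$ is bounded, the estimate for $K_j\Phi$ follows. The estimate for $\|\Phi\|_\de$ is H\"older's inequality.

For $k=2$, \eqref{eq:Kriesz} gives $hK_3\Phi\lesssim hI_1\tilde\Phi+h^{3+\de}I_{3+\de}\tilde\Phi$. Lemma \ref{lem:weight}(c) applies as soon as $(3+\de)p<4$ and $\de p'<4$.
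\end{proof}

From now on $\de$ is chosen by Lemma \ref{lem:Lq}, and then $\ep$ by Proposition \ref{prop:rep}. We may assume $q>1$, since an admissible pair $(j,1)$ stays admissible when $q$ is slightly increased.

\begin{proof}[Proof of the global part of Theorem \ref{thm:general}(b)]
Put $\Phi=|f|+\sum_{t\le2k}|\na^tu_0|$ and $f_1=f-(-\De)^ku_0$. By \eqref{eq:Sob},
\[
|\na^iu_0|\lesssim I_{2k-i}\Phi\le K_i\Phi\qquad(1\le i\le k+1).
\]
As in \eqref{eq:contr}, this gives $\|Au_0\|_\de\lesssim\|\Phi\|_\de$. If $u$ is a solution, then $\cL(u-u_0)=f_1-Au_0$, and Proposition \ref{prop:rep} shows that
\begin{equation}\label{eq:rep}
u=u_0+S(f_1-Au_0)=Sf_1+\sum_{l\ge0}(-GA)^lu_0 .
\end{equation}
This proves uniqueness and $\|u\|_{L^1}\lesssim\|\Phi\|_{L^p}$. By \eqref{eq:Spt} and \eqref{eq:step}, it also gives
\begin{equation}\label{eq:globalpt}
|\na^iu|\lesssim K_i\Phi\quad\text{on }D,\qquad1\le i\le k .
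\end{equation}
Next, $u=u_0+Gf_1-GAu$. The derivatives of order $k+1$ of the first two terms are $\lesssim K_{k+1}\Phi$, and \eqref{eq:top} applies to the third. Hence
\begin{equation}\label{eq:globaltop}
\|h^s\na^{k+1}u\|_{L^q(D)}\lesssim\|h^sK_{k+1}\Phi\|_{L^q(D)}\qquad(1<q<\infty,\ 0\le sq<2k).
\end{equation}
By Lemma \ref{lem:Lq}, $\|\na^ju\|_{L^q}+\|u\|_{L^1}\lesssim\|\Phi\|_{L^p}$. The left side controls the $W^{j,q}$ norm.

If $p\ge\frac{2n}{n+2k}$, then $u_0\in W^{k,2}$ and $(k,2)$ is admissible; we take $\de$ small enough for this pair too. Define $u$ by \eqref{eq:rep}. Then $\cL u=f$, and \eqref{eq:globalpt} shows that $u-u_0\in W^{k,2}\cap W_0^{k,t_0}(D)=W_0^{k,2}(D)$.
\end{proof}

\section{Optimal local estimates}\label{sec:local}

We first estimate the error produced by a cut-off function.

\begin{lemma}\label{lem:cut}
Let $u\in W^{k,2}(D)$ and $\eta\in C_c^\infty(\R^n)$. Then $\cL(\eta u)=\eta\cL u+\rr$, where $\rr$ vanishes outside $\supp\na\eta$ and $\|\rr\|_\de\lesssim\|\eta\|_{C^{2k}}\|u\|_{W^{k,2}(D)}$. At points of $D$ whose distance from $\supp\na\eta$ is at least $\sigma\in(0,1]$, we have
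\[
K_i\rr\lesssim\sigma^{-n}h^{i-1+\de}\|\rr\|_\de\qquad(1\le i\le k).
\]
\end{lemma}

\begin{proof}
Expand $\cB(\eta u,\phi)-\cB(u,\eta\phi)$. In every term at least one derivative falls on $\eta$. The terms containing $\na^k\phi$ have smooth coefficients and at most $k-1$ derivatives of $u$, and we integrate them by parts once. By \eqref{eq:coef} and $h\gtrsim1$, the result is $\langle\rr,\phi\rangle$ with
\[
|r_\be|\lesssim\|\eta\|_{C^{2k}}\sum_{i=0}^kh^{2k-1-i-|\be|}|\na^iu| .
\]
Now $h^{2k-1-i+\de}\lesssim h^{k-1/2+\de}\,h^{\max\{k-i-1/2,\,0\}}$, and the first factor is bounded in $L^2(D)$. So the Cauchy--Schwarz inequality and \eqref{eq:FP2} bound $\|\rr\|_\de$. The last claim follows from the definition of $K_{ij}$.
\end{proof}

Let $D=B_1$. Below, $\kappa$ denotes an exponent depending only on $n$ and $k$, which may change from line to line. Let $\frac12\le\rho<R\le1$. Suppose that $u\in W^{k,2}(B_R)$ solves $\cL u=f$ in $B_R$, and that $|f|\le\Phi$ and $|\na^iu|\le K_i\Phi$ there for $1\le i\le k$. Then $u-G(1_{B_R}(f-Au))$ is polyharmonic in $B_R$. Lemma \ref{lem:step} and interior estimates for polyharmonic functions give
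\begin{equation}\label{eq:localtop}
\|h^s\na^{k+1}u\|_{L^q(B_\rho)}\lesssim(R-\rho)^{-\kappa}\Big(\|h^sK_{k+1}\Phi\|_{L^q(B_1)}+\|u\|_{L^1(B_R)}\Big)
\end{equation}
for $1<q<\infty$ and $0\le sq<2k$.

\begin{lemma}\label{lem:hom}
If $v\in W^{k,2}(B_{3/4})$ solves $\cL v=0$ in $B_{3/4}$, then
\[
|\na^iv|\lesssim h^{i-1+\de}\|v\|_{L^1(B_{3/4})}\quad\text{on }B_{2/3},\qquad1\le i\le k.
\]
\end{lemma}

\begin{proof}
Put $Y(\rho)=\|v\|_{W^{k,2}(B_\rho)}$, and let $\frac23\le\rho<R\le\frac34$. Extend $v|_{B_R}$ to $B_1$ with norm $\lesssim Y(R)$. Take a standard cut-off $\eta\in C_c^\infty(B_R)$ equal to $1$ on $B_{(\rho+3R)/4}$. By Lemma \ref{lem:cut} and Proposition \ref{prop:rep}, $\eta v=S\rr$ and
\begin{equation}\label{eq:hom}
|\na^iv|\lesssim(R-\rho)^{-\kappa}Y(R)\,h^{i-1+\de}\quad\text{on }B_{(\rho+R)/2},\qquad1\le i\le k.
\end{equation}
Since $\de\le1/4$, there are $t>2$ and $q>1$, depending only on $k$, such that $h^{k-1+\de}$ is bounded in $L^t(B_1)$ and $h^{k+\de}$ is bounded in $L^q(B_1)$. Recall that $K_i1$ is comparable to $h^{i-1+\de}$. So \eqref{eq:hom} and \eqref{eq:localtop}, with constant $\Phi$, yield
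\[
\|v\|_{W^{k,t}(B_\rho)}+\|v\|_{W^{k+1,1}(B_\rho)}\lesssim(R-\rho)^{-\kappa}Y(R).
\]
Interpolate $W^{k,2}$ between $W^{k,t}$ and $W^{k,1}$, and use $\|v\|_{W^{k,1}}\lesssim\|v\|_{W^{k+1,1}}^{k/(k+1)}\|v\|_{L^1}^{1/(k+1)}$. Young's inequality then gives
\[
Y(\rho)\le\tfrac12Y(R)+C(R-\rho)^{-\kappa}\|v\|_{L^1(B_{3/4})}.
\]
By the usual iteration \cite[Lemma 6.1]{Giusti}, $Y(\frac7{10})\lesssim\|v\|_{L^1(B_{3/4})}$. Finally apply \eqref{eq:hom} with $\rho=\frac23$ and $R=\frac7{10}$.
\end{proof}

\begin{proof}[Proof of the local part of Theorem \ref{thm:general}(b)]
Take $\eta\in C_c^\infty(B_1)$ with $0\le\eta\le1$ and $\eta=1$ on $B_{7/8}$. By Lemma \ref{lem:cut} and Proposition \ref{prop:rep},
\[
\eta u=S(\eta f)+v,\qquad v=S\rr .
\]
On $B_{3/4}$ we have $\cL v=0$ and $|\na^kv|\lesssim h^{k-1+\de}\|\rr\|_\de$. In particular $v\in W^{k,2}(B_{3/4})$, so Lemma \ref{lem:hom} applies. Moreover $\|v\|_{L^1}\lesssim\|u\|_{L^1}+\|f\|_\de$. With \eqref{eq:Spt} and \eqref{eq:Kprop} we obtain
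\begin{equation}\label{eq:localpt}
|\na^iu|\lesssim K_i\Phi\quad\text{on }B_{2/3},\qquad1\le i\le k,\qquad\text{where }\Phi=|f|+\|u\|_{L^1(B_1)} .
\end{equation}
The estimate now follows from Lemma \ref{lem:Lq}, together with \eqref{eq:localtop} when $j=k+1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:four}]
Let $B$ be a ball of radius $r$ centered in $\overline D$. As $r\to0$, the $L^2$ norms of $\na V,w,\om$ and the $L^{4/3,1}$ norm of $F$ on $B$ tend to zero. If $\zeta$ is a standard cut-off between $B$ and $2B$, then $1_B|V|\le|\zeta V|$ and
\[
\|\zeta V\|_{W^{1,2}(D)}\lesssim\|V\|_{W^{1,2}(2B\cap D)}+\|V\|_{L^4(2B\cap D)}\to0 .
\]
By Lemma \ref{lem:structure}, the coefficients of \eqref{eq:LRdiv} multiplied by $1_B$ satisfy $(H_\ep)$ for small $r$.

Take $\eta\in C_c^\infty(B)$ equal to $1$ on $\frac12B$. Then $\eta u$ solves the system with these coefficients, with right side $\eta f+\rr$ and boundary data $\eta u_0$. By \eqref{eq:rep} and Lemma \ref{lem:cut}, on $\frac14B\cap D$ we have
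\[
|\na^iu|\le C_BK_i\Phi\quad(i=1,2),\qquad\Phi=|f|+\sum_{t\le4}|\na^tu_0|+\|u\|_{W^{2,2}(D)}.
\]
Cover $\overline D$ by finitely many balls $\frac14B$, and average the corresponding functions $\mu_0$. For the resulting weight, \eqref{eq:globalpt} holds on $D$ with some finite constant, and the original coefficients satisfy (H1) with some finite $\ep$. The passage from \eqref{eq:globalpt} to \eqref{eq:globaltop} used no smallness. Lemma \ref{lem:Lq} completes the proof.
\end{proof}

\subsection{Fourth order estimates for more regular coefficients}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
Let $b=|\na^2V|+|\na w|+|\na\om|$. Average $\mu_0$ with $(b/3\Lambda)^{4/3}\in\cF$. This costs a factor $2$ in $\ep$ and ensures $b\lesssim\Lambda h^3$. By \eqref{eq:Kprop}, \eqref{eq:globalpt}, \eqref{eq:globaltop} with $s=1$, and Lemma \ref{lem:Lq},
\[
\sum_{i=1}^3\|h^{4-i}\na^iu\|_{L^p(D)}\lesssim\|hK_3\Phi\|_{L^p(D)}\lesssim\|\Phi\|_{L^p(D)} .
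\]
In the local case, \eqref{eq:localpt} and \eqref{eq:localtop} give the same bound on $B_{3/5}$. All factors under the divergence in \eqref{eq:LRdiv} lie in $W^{1,1}_\loc$, and all products arising from the Leibniz rule are integrable. So we may expand the divergence and obtain
\[
|\De^2u|\lesssim|f|+(1+\Lambda)\sum_{i=1}^3h^{4-i}|\na^iu| .
\]
Now apply (G2), or the interior $W^{4,p}$ estimate for $\De^2$.
\end{proof}

\section{Systems with critical growth}\label{sec:GC}

\begin{proof}[Proof of Theorem \ref{thm:GC}]
Constants may now depend on $\Lambda$. Fix $1<s<p$ and $\de\le1/4$ with $\de s'<4$. Put $\theta=\frac{1+\de}2<1$ and $X=1+\|f\|_{L^p(B_1)}$.

\emph{Step 1. A pointwise inequality.} The $M^2$ norms of $\na u$ and $\na^2u$ are $\lesssim\ep$. By \eqref{eq:Sob} and Lemma \ref{lem:weight}(d), $\|h_\mu\na u\|_{M^2}\lesssim\ep$ for all $\mu\in\cF$. Hence \eqref{eq:GC} gives
\[
\|h_\mu V\|_{M^2}\lesssim\ep,\qquad\|h_\mu F\|_{M^1}\lesssim\|h_\mu\na u\|_{M^2}\|e^{1/2}\|_{M^2}\lesssim\ep .
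\]
Thus \eqref{eq:LRdiv} satisfies $(H_{C\ep})$ with $\mu_0=e/\ep^4$. Fix $\ep$ so small that Proposition \ref{prop:rep} applies. After subtracting the mean value we have $\|u\|_{L^1}\lesssim1$. So \eqref{eq:localpt} and \eqref{eq:Kprop} give
\[
e\lesssim(1+\cM e)^\theta(1+\cM_sf)^4\quad\text{a.e.\ in }B_{1/2}.
\]
The hypotheses are preserved when a ball $B\subset B_1$ of radius $r$ is rescaled to $B_1$. Therefore
\begin{equation}\label{eq:scaled}
r^4e\lesssim\big(1+r^4\cM(e1_B)\big)^\theta\big(1+r^4\cM_sf\big)^4\quad\text{a.e.\ in }\tfrac12B .
\end{equation}
Outside one null set, this holds for all such balls with rational center and radius.

Define $Z=(1-|x|)^4e$ and $\Psi=1+\cM_sf$ in $B_1$, and extend both by zero. For a.e.\ $x\in B_1$, choose a rational ball $B$ with $x\in\frac12B$ and
\[
\tfrac18(1-|x|)\le r\,\Psi(x)^{1/4}\le\tfrac14(1-|x|).
\]
Then $B\subset B_1$, the function $1-|y|$ is comparable to $1-|x|$ on $B$, and $r^4\cM_sf(x)\le1$. So \eqref{eq:scaled} becomes
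\begin{equation}\label{eq:Z}
Z\lesssim\Psi+\Psi^{1-\theta}(\cM Z)^\theta\quad\text{a.e.\ in }\R^n .
\end{equation}

\emph{Step 2. First and second derivatives.} Since $Z\in L^1$, we have $\cM Z\in L^t(B_1)$ for all $t<1$. Also $\|\Psi\|_{L^p}\lesssim X$. For $t$ close to $1$ we have $\frac{1-\theta}p+\frac\theta t<1$, so \eqref{eq:Z} gives $Z\in L^{p_0}$ for some $p_0>1$. By Young's inequality, $Z\le\tau\cM Z+C_\tau\Psi$ for every $\tau>0$. Iterating,
\[
Z\le C_\tau\sum_{l<\nu}(\tau\cM)^l\Psi+(\tau\cM)^\nu Z .
\]
Choose $\tau$ so that $\tau\cM$ has norm at most $1/2$ on $L^p$ and on $L^{p_0}$. As $\nu\to\infty$, the last term tends to zero in $L^{p_0}$. Hence $\|Z\|_{L^p}\lesssim X$, and so $e_1=e1_{B_{3/4}}$ satisfies $\|e_1\|_{L^p}\lesssim X$. This proves \eqref{eq:GCest} for $j=1,2$.

\emph{Step 3. Third and fourth derivatives.} By \eqref{eq:LRdiv} and \eqref{eq:GC}, in $B_{3/4}$ we have $\De^2u=\dv g_1+g_0$ with $|g_1|\lesssim e_1^{3/4}$ and $|g_0|\lesssim e_1+|f|$. Let $u_1=G(\dv g_1)$, where $g_1$ is extended by zero. By (G2), $\|u_1\|_{W^{3,4p/3}}\lesssim X^{3/4}$. By \eqref{eq:Gpt} and Lemma \ref{lem:weight}(b),
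\[
|\na^2u_1|\lesssim I_1(e_1^{3/4})\lesssim(\cM e_1)^{1/2},
\]
so $\|u_1\|_{W^{2,2p}}\lesssim X^{1/2}$. The function $u_2=u-u_1$ solves $\De^2u_2=g_0$ in $B_{3/4}$. Thus on $B_{2/3}$ its $W^{2,2p}$ norm is $\lesssim X^{1/2}$ and its $W^{4,p}$ norm is $\lesssim X$. The Gagliardo--Nirenberg inequality gives $\|\na^3u_2\|_{L^{4p/3}(B_{2/3})}\lesssim X^{3/4}$. This proves \eqref{eq:GCest} for $j=3$, on $B_{2/3}$.

Under the last hypothesis of the theorem, we can expand \eqref{eq:LRdiv} to get
\[
|\De^2u|\lesssim|\na u||\na^3u|+e+|f|.
\]
The right side has $L^p(B_{2/3})$ norm $\lesssim X$, and the case $j=4$ follows.
\end{proof}

\section{Optimality of the results}\label{sec:examples}

\begin{proof}[Proof of Theorem \ref{thm:sharp} and of the optimality in Theorem \ref{thm:general}(b)]
We use the scalar equation
\[
\De^ku=\De^{k-1}(V\cdot\na u)+f\quad\text{in }B_1,
\]
with $\sum_{t\le k-1}\|\na^tV\|_{M^2}$ arbitrarily small; see Remark \ref{rem:dLG}. We show that each condition in \eqref{eq:adm} is necessary. Related examples for $n=4$ appear in \cite[Sections 4 and 5]{GXZ}.

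1. Let $g$ be small in $C^{k+1}([-1,1])$ and not of class $W^{k+2,1}$ near $0$. Then $u=x_1+g(x_2)$ solves $\De u=V\cdot\na u$ with $V=(g''(x_2),0,\dots,0)$. So $j\le k+1$ is necessary.

2. Take $V=0$ and $u=\varphi(x/r)$ with $0\ne\varphi\in C_c^\infty(B_{1/2})$. The local estimate gives $r^{n/q-j}\lesssim r^{n/p-2k}$ as $r\to0$. This is the second condition.

3. Let $x'=(x_1,\dots,x_{2k},0,\dots,0)$, $\rho=|x'|$ and $T\ge2$. Set
\[
u=x_1(\log\rho-T),\qquad V=\frac{2k\,x'}{\rho^2(\log\rho+1-T)} .
\]
Then $u\in W^{k,2}(B_1)$ and $\De u=2kx_1/\rho^2=V\cdot\na u$. Moreover
\[
|\na^tV|\lesssim\rho^{-1-t}(T-\log\rho)^{-1}.
\]
The $M^s$ norm of a function of $x'$ is bounded by a multiple of its $L^s$ norm on the unit ball of $\R^{2k}$. Hence $\|\na^tV\|_{M^2}\lesssim T^{-1/2}$ for $t\le k-1$.

On the other hand, $\na u$ is unbounded. For $j\ge2$, $\na^ju$ is a nonzero function of $x'$ that is homogeneous of degree $1-j$, so it is not in $L^{2k/(j-1)}(B_{1/2})$. Thus the third condition is necessary.

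For $k=2$, the last example has $\na^2V\in M^{4/3}$ and $\na^4u\notin L^{4/3}(B_{1/2})$. So (iii) fails for $p\ge4/3$.
\end{proof}

We close with two examples concerning the hypotheses of Theorem \ref{thm:main}.

\begin{example}[Smallness is needed when $n\ge5$]
For $0<\sigma\le\frac12$, the function $u=x_1|x|^{-\sigma}\in W^{2,2}(B_1)$ solves $\De u=V\cdot\na u$ with
\[
V=-\frac{\sigma(n-\sigma)}{1-\sigma}\,\frac{x}{|x|^2}.
\]
If $n\ge5$, then $\|V\|_{M^2}+\|\na V\|_{M^2}\lesssim\sigma$, while $\na u\notin L^{n/\sigma}(B_{1/2})$. So $\ep$ has to depend on $q$, and Corollary \ref{cor:four} does not extend to Morrey coefficients in higher dimensions.
\end{example}

\begin{example}[Regularity of $\om$ is needed in (iii)]
Let $m=2$ and let $J$ be the rotation by $\pi/2$. Set
\[
u=\big(x_1,\tfrac\ep6(x_1)_+^3\big),\qquad\om=\ep1_{\{x_1>0\}}J,\qquad V=w=F=f=0.
\]
Both $\De^2u$ and $\na\om\cdot\na u$ equal $(0,\ep)$ times the surface measure of $\{x_1=0\}$. So $u$ solves \eqref{eq:LR} and $u\notin W^{4,1}_\loc$. In particular, the $W^{4,p}$ assertion in Theorem 1.2 of the arXiv version of \cite{GXZ}, which lists extra hypotheses on $V$ and $w$ only, needs one on $\om$ as well.
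\end{example}

\end{document}
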